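# A closed formula for the signs of Morse flow trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the sign of the holomorphic disk corresponding to a rigid Morse flow tree by a short recursion in the exterior algebra. The recursion is the same in every dimension n ≥ 1 and has no undetermined constants. It requires no connectedness, orientability or spin hypothesis.

## 1. Introduction

Let M be an n-manifold and Λ ⊂ J¹(M) a closed generic Legendrian. Let Σ be the singular set of the projection Π: Λ → M. We assume that the front has only cusp edges, except that swallowtail points are allowed when n = 2.

Ekholm [E] proved that, after a suitable preparation of Λ, the metric and the almost complex structure, the rigid flow trees Γ with one positive puncture correspond bijectively to rigid holomorphic disks $u_\lambda$. These disks have boundary on the fibre rescaling of Λ by a small λ > 0. As in [K1], we work with data so prepared.

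**Previous results.** Ekholm, Etnyre and Sullivan [EES1, EES2], building on [FOOO], oriented the moduli spaces of disks when Λ is spin. Signs of trees for conormal tori were computed in [EENS]. The best general result I know is Karlsson's [K1, Theorem 1.1; K2, Theorem 1.1]:

> If Λ is connected and spin, there is a coherent orientation scheme for which the sign of $u_\lambda$ is independent of small λ. If n > 1, this sign can be computed from Γ by an algorithm.

Her algorithm is worked out for oriented M and uses tables of vertex constants. For n = 1, four constants remain undetermined, although sign rules for knot diagrams are known [ENS, EES1]. Her scheme is compared with that of [EES1] in [K3].

We replace the algorithm by a closed formula, settle n = 1, and remove the topological hypotheses. We use the gluing analysis of [E, K1], stated in §4, but none of the sign computations of [K1, K2].

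### The formula

A Reeb chord c, with upper and lower endpoints $c^\pm$, is a critical point of a difference of local defining functions. Let $T_cM=U_c\oplus S_c$ be the unstable and stable splitting for the negative gradient flow, and put $I(c)=\dim U_c$. Choose a nonzero $I(c)$-form $\omega_c$ with kernel $S_c$. It orients $W^u(c)$ and co-orients $W^s(c)$. Forms are always taken up to positive multiples.

On an edge of Γ let f > 0 be the function difference and put $G=\nabla f$, so that G points towards the root. The lift of Γ runs out along upper sheets and returns along lower sheets, which orders the outgoing edges at each vertex. At a cusp edge let ν be the unit conormal pointing away from the side on which its two sheets exist. Regard a 2-valent negative puncture as a $Y_0$-vertex with one constant outgoing edge.

For a point q on an edge, let $F_q\subset T_qM$ be the tangent space to the flow-out of the subtree beyond q [K1, §2.3]. We define a co-orientation $\Omega_q$ of $F_q$, that is, a form of degree codim $F_q$ with kernel $F_q$. It is carried along edges by continuity. At a vertex it is obtained from the forms $\Omega_1,\Omega_2$ on the outgoing edges as follows, with G taken on the incoming edge.

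| Vertex | Ω on the incoming edge |
|---|---|
| negative puncture b | $\omega_b$ |
| end | $1$ |
| switch on the upper sheet | $-\nu\wedge\Omega_1$ |
| switch on the lower sheet | $\Omega_1\wedge\nu$ |
| $Y_0$ | $(-1)^{\deg\Omega_1}\,\iota_G(\Omega_1\wedge\Omega_2)$ |

At a $Y_1$-vertex the lift has three arcs, one of which crosses Σ. According as this is the first, middle or last arc, apply the $Y_0$ rule to
$$(-\nu\wedge\Omega_1,\ \Omega_2),\qquad(\Omega_1\wedge\nu,\ \Omega_2),\qquad(\Omega_1,\ \Omega_2\wedge\nu).$$

Finally, let a be the positive puncture. Define $\epsilon(\Gamma)=\pm1$ by
$$(df\wedge\Omega)|_{TW^u(a)}=\epsilon(\Gamma)\,\omega_a\tag{1}$$
on the edge near a. If a is 2-valent, all the forms adjacent to it have degree zero, and we require $\Omega_1\Omega_2=\epsilon(\Gamma)\,\omega_a$.

The sign tables of [K1] treat the middle position at a $Y_1$-vertex. The other positions also occur. For example, take a rigid flow line with n = 1 and perform a Reidemeister I move on its upper sheet, with the new sheet on top. This creates a $Y_1$-vertex whose first arc crosses Σ.

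### Results

Without topological hypotheses, the coefficients must record boundary paths. Let 𝒜 be the ℤ-algebra of composable words in the following arrows.

- Each chord c is an arrow from $c^+$ to $c^-$, of degree $|c|=I(c)-1$.
- Each path γ in Λ between chord endpoints, avoiding swallowtail points, is an arrow. Its degree $|\gamma|$ is the number of upward minus downward crossings of Σ.

Paths compose by concatenation and are taken up to homotopy, with the rule that pushing a path across a swallowtail point multiplies it by −1. Twisted coefficients of this kind were used in Lagrangian Floer theory by Rezchikov [R]. The boundary of a disk u spells a word $\mathbf w(u)=\gamma_0b_1\gamma_1\cdots b_m\gamma_m$.

**Theorem A.** *Let n ≥ 1. Neither Λ nor M need be connected, orientable or spin. There is an orientation scheme for holomorphic disks, depending only on the forms $\omega_c$, whose signs ε(u) have the following properties.*

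1. *The scheme is coherent: $\partial a=\sum_{u\text{ rigid}}\epsilon(u)\mathbf w(u)$, $\partial\gamma=0$ and the graded Leibniz rule define a differential on 𝒜.*
2. *For every rigid flow tree Γ and all small λ, we have $\epsilon(u_\lambda)=\epsilon(\Gamma)$.*

**Corollary B.** *Let n = 1, with coordinate x. Take $\omega_c=dx$ at maxima and $\omega_c=1$ at minima. Then $\epsilon(\Gamma)=(-1)^N$, where N is the total number of the following vertices, with edges directed away from the root:*

- *$Y_1$-vertices;*
- *the root, if it is 1-valent and its edge points right;*
- *2-valent negative punctures where the upper lift jumps and the edge points left;*
- *2-valent negative punctures where the lower lift jumps and the edge points right.*

A mod 2 Maslov potential is a locally constant function μ: Λ∖Σ → ℤ/2 that changes across Σ. It gives the usual grading $|c|_\mu=I(c)-1+\mu(c^+)-\mu(c^-)$.

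**Theorem C.**

1. *If Λ has a mod 2 Maslov potential and no swallowtail points, the signs $(-1)^{\mu(a^+)}\epsilon(\Gamma)$ define a differential on the free ℤ-algebra on the chords.*
2. *Let M and Λ be oriented, with μ = 0 where Π preserves orientation, and let 𝔰 be a spin structure on Λ. With the holonomy sign $\chi_{\mathfrak s}$ of §6, the signs*
$$\epsilon_{\mathfrak s}=(-1)^{\mu(a^+)}\chi_{\mathfrak s}\,\epsilon$$
*are coherent over ℤ. Fix integer lifts of the gradings. For every linear sign rule ε′ (defined in §6) there are signs h(c) and η such that*
$$\epsilon'(u)=h(a)\prod_jh(b_j)\cdot\eta^{(|a|_\mu-1-\sum|b_j|_\mu)/2}\,\epsilon_{\mathfrak s}(u).$$

Linear sign rules axiomatize the capping construction of [EES1, EES2]. For connected Λ, part 2 identifies the resulting DGAs over $\mathbb Z[H_1(\Lambda)]$ by $c\mapsto h(c)c$ and $A\mapsto\eta^{|A|/2}A$.

We do not remove Ekholm's restriction on front singularities, and we do not address Legendrian isotopy invariance outside the spin setting.

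## 2. Orientations and half-turns

### Conventions

A *problem* is a real Fredholm operator, regarded as a system of unknowns and equations. We orient its determinant line using the Koszul conventions (see [Z]). Orientations continue along families. They multiply associatively under direct sum and commute with the sign given by the indices. An orientation of a surjective problem is an orientation of its kernel.

Adding finitely many unknowns or equations acts on orientations like a direct sum, since the finite-rank coupling can be scaled to zero. We write a vector v for an added unknown and a covector α for an added equation α = 0. These letters are odd, and are normalized by
$$v\,\alpha=\operatorname{sign}\alpha(v)\qquad\text{when }\alpha(v)\ne0.$$

Thus, if o orients an n-dimensional space V and Ω co-orients F ⊂ V, then oΩ orients F. For X ∉ F,
$$X\wedge(o\,\Omega)=(-1)^{n-1}\,o\,(\iota_X\Omega).\tag{2}$$
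To see this, write Ω = α∧Ω′ with α(X) = 1 and $\iota_X\Omega'=0$, and write o = o′∧X with o′ orienting ker α. Then oΩ = o′Ω′ and $X\wedge o'=(-1)^{n-1}o$.

We use standard linear gluing [EES1, §3.2]. It identifies, associatively, the orientations of a Cauchy–Riemann problem on a nodal disk with those of the glued problem. For surjective problems the identification is given by gluing kernels.

We also use two facts about rank-one problems of Maslov index k on a disk [MS, Appendix C]. They are surjective if k ≥ −1. A nonzero solution has k zeros, counted with multiplicity and with interior zeros counted twice.

### Half-turns

Let V be Euclidean and ℍ the closed upper half-plane. For a loop L of Lagrangians in V⊗ℂ based at V, let $B_L$ be the $\bar\partial$-problem on ℍ∪{∞} with boundary condition L and with ξ(∞) = 0.

Suppose L is inserted into the boundary condition of a problem P at a point x. As in [FOOO], we bubble it off. Scaling the matching condition at the node shows that orientations of P and $B_L$ multiply to orient the new problem. In particular, orientations of $B_L$ and $B_{L'}$ multiply associatively to orient $B_{LL'}$.

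For a unit vector ν, identified with its dual covector, a *positive or negative half-turn* is the loop $e^{i\theta}\mathbb R\nu\oplus\nu^\perp$, with θ running from 0 to π or to −π.

- For a positive half-turn, $B_L$ is surjective with one-dimensional kernel. A generator has a simple zero at ∞ and no other zero. We orient $B_L$ by the generator κ with $\kappa(z)=\nu/z+O(z^{-2})$.
- For a negative half-turn, the problem without the condition at ∞ is surjective, and its solutions are the constants in $\nu^\perp$. Attaching this bubble therefore imposes the equation ν(ξ(x)) = 0. We orient $B_L$ by the letter ν.

**Lemma 1.** *When two opposite half-turns with the same ν cancel, their orientations multiply to 1, in either order.*

*Proof.* Attach the negative half-turn as a bubble at a point x of the disk carrying the positive one. The problem reduces to $\kappa\mapsto\nu(\kappa(x))$. Since κ has no real zero and is asymptotic to ν/z, this number is positive when x is to the right of the turn and negative when x is to the left. In the first case the product is κν = 1. In the second it is νκ = −κν = 1.

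During gluing and cancellation, the ν-component is a rank-one problem of Maslov index zero with one prescribed boundary zero. It stays invertible, so the orientation stays 1. ∎

Every Lagrangian in V⊗ℂ has the form $\bigoplus e^{i\theta_j}\mathbb Re_j$, with $e_j$ an orthonormal basis of V and $\theta_j\in\mathbb R/\pi\mathbb Z$. Identify $TT^*M$ with TM⊗ℂ, the fibre directions being imaginary. For tangent planes of Λ, the angle π/2 occurs exactly along Σ. It is simple there, and its eigenline is normal to the projected cusp edge.

Apply to all angles a homotopy of ℝ/πℤ that fixes 0 and π/2 and collapses the complement of a small arc around π/2 to 0. This operation is continuous by functional calculus. It turns the tangent planes along a generic path γ into a sequence of half-turns, positive at downward crossings of Σ and negative at upward crossings. Let ℓ(γ) be the ordered product of their letters, using the outward ν.

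**Lemma 2.** *We have ℓ(γγ′) = ℓ(γ)ℓ(γ′). The orientation ℓ is continuous under homotopies of γ, except that it changes sign when γ crosses a swallowtail point.*

*Proof.* Multiplicativity holds by definition. In a generic homotopy, half-turns move continuously or appear and disappear in cancelling pairs, to which Lemma 1 applies.

At a swallowtail point the eigenline is still continuous. The two projected cusp edges are tangent there and have opposite outward normals. So ν changes sign, and both κ and ν are odd in ν. ∎

## 3. The orientation scheme

Parametrize a disk u by ℍ, with its positive puncture a at ∞ and its negative punctures $b_j$ at $z_1<\dots<z_m$. Let $P_u$ be its linearized problem, with the $z_j$ included as unknowns. Trivialize the pullback of TM over the disk, with fibre V. No orientation of V is needed.

Bubble off the half-turns of each boundary arc $\gamma_j$. The remaining boundary conditions are graphs over V. Flatten them to V, using small exponential weights to keep the problem Fredholm at the punctures, as in [K1, §3.4.2]. The result is $\bar\partial$ with constant boundary condition V and point conditions
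$$\xi(\infty)\in U_a,\qquad \xi(z_j)\in S_{b_j}.$$

For a basis $e_1,\dots,e_k$ of $U_c$, put $o_c=\operatorname{sign}\omega_c(e_1,\dots,e_k)\;e_k\cdots e_1$. Orient $P_u$ by
$$o(u)=o_aW(u),\qquad W(u)=\ell(\gamma_0)(\partial_{z_1}\omega_{b_1})\ell(\gamma_1)\cdots(\partial_{z_m}\omega_{b_m})\ell(\gamma_m).\tag{3}$$
Each factor of W(u) has the parity of the corresponding letter of $\mathbf w(u)$.

If u is rigid, then $\ker P_u$ is spanned by τ and δ, the derivatives of push-forward by $z\mapsto z+t$ and $z\mapsto e^tz$. Define
$$o(u)=\epsilon(u)\,\tau\delta.$$
If the boundary meets a swallowtail point, push it off slightly. By Lemma 2, the product $\epsilon(u)\mathbf w(u)$ does not depend on how this is done.

### Proof of Theorem A(1)

Glue a disk v to u at $b=b_j$, and write $W(u)=W_<(\partial_{z_j}\omega_b)W_>$. Linear gluing identifies the orientations of $P_u\oplus P_v$ with those of $P_{u\#v}$ with one redundant unknown added, namely the neck position $z_j$.

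To compute this identification, consider a neck of length R whose boundary planes differ by a small angle θ. Its slowly varying solutions impose the matching conditions
$$\xi_u(z_j)=x+ry,\qquad \xi_v(\infty)=rx+y,\qquad x\in S_b,\ y\in U_b,$$
where $r=e^{-\theta R}$. All other modes decay at a rate at least π − θ. The broken problem is r = 0, and the flattened glued problem is r = 1.

Along this family, $o_b$ orients the unknown y, and $\omega_b$ orients the equations $\xi_u(z_j)-ry\in S_b$. Eliminating y at r = 1 gives $o_b\omega_b=(-1)^{I(b)}$, that is, $\omega_bo_b=1$.

Suppose $P_v$ has index 2. Then o(v) is even, so we can insert it directly after $\omega_b$. Since $W(u\#v)=W_<W(v)W_>$, we obtain
$$o(u)\,o(v)=(-1)^{I(a)+|W_<|}\,\partial_{z_j}\,o(u\#v).\tag{4}$$

Now let u and v be rigid. Under gluing, the kernel vectors τ, δ of u become the reparametrizations of u#v. The vector $\delta_v$ enlarges v, so it points into the one-dimensional moduli space. The vector $\tau_v$ leaves the glued map unchanged once the neck position is moved in the negative direction, so it corresponds to $-\partial_{z_j}$. Hence
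$$o(u\#v)=(-1)^{|a|+|W_<|}\epsilon(u)\epsilon(v)\,\tau\delta\,\delta_v.$$

By the compactness and gluing theorems of [EES2], broken pairs are exactly the ends of the one-dimensional moduli spaces. Along an interval, o is continuous except for the swallowtail signs of Lemma 2, and the boundary word changes by the same signs in 𝒜. Thus the terms
$$(-1)^{|W_<|}\epsilon(u)\epsilon(v)\,\mathbf w(u\#v)$$
at its two ends cancel. These are precisely the terms of ∂²a. ∎

## 4. The analytic input

Fix a rigid tree Γ. At each end, mark the point where the disk boundary crosses Σ. Together with the negative punctures, this gives one marked point for each leaf. Ekholm constructs an approximate solution $w_\lambda$ on a strip with one slit for each 3-valent vertex or 2-valent puncture.

For q on an edge, let $P_q$ be the linearized problem on the part of the domain beyond q. Its slit positions are included as unknowns, and sections may tend to a constant $\operatorname{ev}\xi\in T_qM$ at the cut.

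We use the following results of Ekholm and Karlsson, valid for small λ.

**(A1)** The linearized problems at $w_\lambda$ and $u_\lambda$ are joined by a path of regular problems, so the sign may be computed at $w_\lambda$ [K1, §6.3].

**(A2)** The problem at $w_\lambda$ is glued along long necks from pieces with at most one vertex. Their boundary conditions converge to the constant V, apart from one half-turn at each end, switch and $Y_1$-vertex. The half-turn is positive at an end and negative otherwise. The pieces are surjective, and their kernels converge under evaluation to the following spaces [K1, §§4.1, 6.2].

| Piece | Limit kernel |
|---|---|
| 1-valent positive or negative puncture | $U_a$ or $S_b$ |
| 2-valent puncture | 0 |
| switch or $Y_1$ | ker ν |
| $Y_0$, marked end, or no vertex | V |

**(A3)** The problem $P_q$ is surjective, ev is injective on its kernel, and the image converges to $F_q$ [E, Proposition 6.20; K1, Lemma 5.5].

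**(A4)** At each gluing of two parts with limit kernels F′, F″ ⊂ V, the gluing sequence converges under evaluation to the exact sequence
$$0\to F'\cap F''\to F'\oplus F''\to V\to0,$$
whose maps are the diagonal and the difference. Freeing a newly attached slit adds one kernel direction. In the limit this direction is represented by shifting the whole subdomain along the strip [K1, Propositions 6.13, 6.14 and their proofs].

These statements concern only a neighbourhood of the tree and use only a trivialization of TM along it. Such a trivialization exists because the source tree is contractible. Connectedness, orientability and spin structures do not enter them, and are not assumed in [E].

## 5. Proof of the formula

### Step 1: ends

Consider the letter κ of W(u) at an end. Marking the crossing point p adds an unknown $\partial_p$ and an equation σ. Here σ vanishes on TΣ and is positive in the direction from the upper sheet to the lower sheet. Since the boundary crosses in that direction, $\partial_p\sigma=1$.

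The upper sheet is traversed outwards, so the tangent to the bend in this direction is $e^{i\theta}\nu$, 0 ≤ θ ≤ π. Before the turn, κ is a negative multiple of ν, and κ has no real zero. It is therefore a negative multiple of $e^{i\theta}\nu$ throughout the turn. Hence σ(κ) < 0, and
$$\kappa=\kappa\,\partial_p\sigma=-\partial_p\,\kappa\sigma=\partial_p.$$

With σ imposed, the bubble problem is invertible and drops out. What remains is the marked end piece of (A2). So an end enters (3) exactly as a negative puncture with ω = 1 would.

### Step 2: the inductive statement

Let $W_q$ be the subword of W(u) coming from the boundary beyond q. Present that part of the domain as ℍ, with the cut at ∞. Its slit positions are coordinates on the configurations of marked points modulo translation.

Let $\tau=\sum\partial_{p_i}$ be this translation, and write $W_q=\tau\overline W_q$. For either orientation o of V, the word $o\overline W_q$ orients $P_q$ as in §3.

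**Claim.** *$\overline W_q=\Omega_q$. That is, evaluation takes $o\overline W_q$ to the orientation $o\,\Omega_q$ of $F_q$.*

Both sides are orientations of $P_q$ with the value of ev prescribed. Once the equality is known for q, it can therefore be substituted in any larger glued problem, where $\Omega_q$ orients the equations requiring the adjacent value to lie in $F_q$.

Words concatenate under these gluings. Indeed, linear gluing is associative, so cutting necks commutes with bubbling off half-turns. By (A3) and (A4), we may compute each gluing with the limit kernels. We now prove the claim by induction from the leaves.

*Leaves.* By (3) and Step 1, $W_q=\tau\omega_b$ at a puncture and $W_q=\tau$ at an end.

*Edges.* A piece without a vertex adds no letter. Its limit kernel consists of constants, so it carries the co-orientation along by continuity.

*Switches.* The normal component of a piece with a negative half-turn has Maslov index −1. It remains invertible while the half-turn is bubbled off, so the letter ν is exactly the equation cutting out the kernel of the piece.

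An upper switch is met before the subtree, and a lower switch after it. The two words are
$$\nu\,\tau\,\Omega_1=\tau\,(-\nu\wedge\Omega_1),\qquad \tau\,\Omega_1\nu=\tau\,(\Omega_1\wedge\nu).\tag{5}$$

*$Y_0$-vertices, including 2-valent negative punctures.* For long necks, the marked points form two small clusters at $x_1<x_2$. Up to a small error, each is a positively rescaled copy of the configuration of its subtree.

Let $\tau_i$ translate the i-th cluster, and let δ dilate the whole configuration. Modulo the internal parameters of the clusters,
$$\tau=\tau_1+\tau_2,\qquad \delta=x_1\tau_1+x_2\tau_2.$$
So $\tau_1\tau_2=\tau\delta$ as orientations. With $\Theta=\Omega_1\wedge\Omega_2$, this gives
$$W_q=\tau_1\Omega_1\tau_2\Omega_2=(-1)^{\deg\Omega_1}\,\tau\,\delta\,\Theta.$$

With the new slit fixed, the kernel is $F_1\cap F_2$, oriented by oΘ. The strip coordinate ζ near the cut is a positive multiple of −log z, up to a constant. So δ shifts all slits towards the root, and the corresponding variation replaces $w_\lambda(\zeta)$ by $w_\lambda(\zeta+t)$. Its evaluation at the cut is therefore a positive multiple of the flow direction −G. By (2),
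$$o\,\delta\,\Theta=(-1)^n(-G)\wedge(o\,\Theta)=o\,\iota_G\Theta.$$
Thus $\overline W_q=(-1)^{\deg\Omega_1}\iota_G\Theta$.

*$Y_1$-vertices.* The word is $\tau_1\Omega_1\tau_2\Omega_2$ with a letter ν inserted at the beginning, in the middle or at the end. By (5), these insertions make the three replacements stated in §1. The preceding computation then applies with $F_1\cap F_2\cap\ker\nu$ in place of $F_1\cap F_2$. This proves the claim.

### Step 3: the root

Suppose a is 1-valent, put k = I(a), and take q near a. Then
$$o(u)=o_a\,\tau\,\Omega_q=(-1)^k\,\tau\,o_a\Omega_q.$$
Modulo τ, the kernel is $T_qW^u(a)\cap F_q=\mathbb RG$, and δ evaluates to a positive multiple of −G.

Choose a basis $e_1,\dots,e_k$ of $T_qW^u(a)$ with $e_k=-G$ and the other vectors in ker df. Then
$$o_a\Omega_q=\operatorname{sign}\big(\omega_a(e_1,\dots,e_k)\,\Omega_q(e_1,\dots,e_{k-1})\big)\,\delta.$$
Since $df(e_k)<0$, the number $(df\wedge\Omega_q)(e_1,\dots,e_k)$ has the sign of $(-1)^k\Omega_q(e_1,\dots,e_{k-1})$. Comparing with (1) gives $o(u)=\epsilon(\Gamma)\tau\delta$.

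In [K1] the slit nearest the root is kept fixed, and switches on the root edge are attached to the root piece first. The first convention takes a slice transverse to δ. The second eliminates the same equations in a different order. By associativity, neither changes the result.

If a is 2-valent, then I(a) = 0 and both $\Omega_i$ have degree zero. So
$$o(u)=o_a\tau_1\Omega_1\tau_2\Omega_2=\operatorname{sign}(\omega_a\Omega_1\Omega_2)\,\tau\delta.$$
By (A1), this proves Theorem A(2). ∎

### Proof of Corollary B

For n = 1 there are no switches, and Ω = ±1 on every nonconstant edge. A $Y_0$-vertex with three nonconstant edges could be moved, so none occurs in a rigid tree. The sign is therefore a product of vertex factors.

Put $s=\operatorname{sign}dx(G)$, so that s = 1 when the edge points left. A 1-valent root contributes s. A 2-valent negative puncture contributes −s if the upper lift jumps and s if the lower lift jumps.

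A middle $Y_1$-vertex contributes −sign ν(G). Both outgoing edges use cusp sheets and so point inwards. Since $G=G_1+G_2$ at the vertex, ν(G) > 0.

A first or last $Y_1$-vertex contributes sign ν(G). Here the incoming edge uses a cusp sheet and reaches the cusp from inside, so ν(G) < 0.

Every $Y_1$-vertex thus contributes −1, and all remaining vertices contribute 1. ∎

## 6. Integer coefficients and spin structures

### Proof of Theorem C(1)

The word $W_<$ runs from $a^+$ to $b_j^+$. Hence
$$|W_<|\equiv\sum_{i<j}|b_i|_\mu+\mu(a^+)+\mu(b_j^+)\pmod2.\tag{6}$$
Multiplying every sign by $(-1)^{\mu(a^+)}$ therefore converts the cancellation in §3 into the cancellation for the usual Leibniz rule. Without swallowtail points, all paths may then be set equal to 1. ∎

### The holonomy sign

Let M and Λ be oriented, and let 𝔰 be a spin structure on Λ. Put the boundary condition L of a disk in the half-turn form of §2. We define an orientation-preserving isomorphism
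$$\Phi:L\oplus\mathbb Re_0\to V\oplus\mathbb Re_0.$$
Away from half-turns, let $\Phi=\mathrm{id}\oplus(-1)^\mu$. On a half-turn, measure θ from the side where μ = 0. Let Φ be the identity on $\nu^\perp$, and set
$$\Phi(e^{i\theta}\nu)=\cos\theta\,\nu+\sin\theta\,e_0,\qquad \Phi(e_0)=-\sin\theta\,\nu+\cos\theta\,e_0.$$

This transfers 𝔰 to V⊕ℝ along the boundary arcs. At each chord, fix once and for all an identification of the two transferred spin structures. We obtain a spin structure on V⊕ℝ over the boundary circle. Put $\chi_{\mathfrak s}=1$ if it extends over the disk, and $\chi_{\mathfrak s}=-1$ otherwise. For $u_\lambda$ this sign is read off from the lift of Γ.

### Linear sign rules

A *formal chord* is a transverse pair of oriented Lagrangian graphs over $\mathbb R^n$ in $\mathbb C^n$, each with a spin structure. A *formal disk* has formal chords at its punctures, joined along its boundary arcs by paths of oriented Lagrangians with spin structures relative to the endpoints. It has a problem $P_u$ as in §3. An actual disk gives a formal one, by extending fixed oriented frames of TM at the chords over the disk.

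A *linear sign rule* orients $P_u$ for all formal disks of index 2, subject to three conditions.

1. The orientation is continuous in u.
2. It reverses when the spin structure on one arc is changed.
3. Suppose gluing at $b_j$ gives $o(u)o(v)=\partial_{z_j}\,o$. Then $(-1)^{\sum_{i<j}|b_i|_\mu}\,o$ depends only on the homotopy class of u#v.

The capping orientations of [EES1, EES2], including the sign factor in their differential, are of this kind. They are defined on trivialized linear boundary conditions. Condition 2 underlies [EES1, Theorem 4.29], and condition 3 is the linear gluing computation in the proof of [EES1, Lemma 4.11].

### Proof of Theorem C(2)

We first check that $(-1)^{\mu(a^+)}\chi_{\mathfrak s}(u)\,o(u)$ is a linear sign rule. Reversing ν at one half-turn reverses o(u). It also changes Φ by a full rotation, and so reverses $\chi_{\mathfrak s}$. The product is therefore independent of the signs of the axes ν.

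A generic homotopy of paths avoids Lagrangians for which π/2 is a multiple angle, because these have codimension three. Cancelling half-turns preserve $\chi_{\mathfrak s}$, and they preserve o by Lemma 1. This proves condition 1, including continuity across swallowtail points.

Condition 2 is immediate. Condition 3 follows from (4), (6) and the multiplicativity of $\chi_{\mathfrak s}$ under gluing. Coherence then follows as in §3.

Now let ρ be the ratio of two linear sign rules. By conditions 1 and 2, it depends only on the chords and on the Maslov indices of the arcs.

Call a formal chord *graded* if its two potentials are lifted to integers, and write |c| for its resulting integer degree. Graded chords $a,b_1,\dots,b_m$ determine the arcs up to homotopy, by requiring the degree of each arc to be the difference of the potentials at its ends. Every formal disk arises in this way. So ρ becomes a function $\rho(a;b_1,\dots,b_m)$, defined when $|a|=1+\sum|b_j|$. By condition 3 there is a function ρ′ with
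$$\rho(a;\dots,b,\dots)\,\rho(b;\mathbf c)=\rho'(a;\dots,\mathbf c,\dots).\tag{7}$$

Choose a graded chord $c_k$ in each degree k. Define h by
$$h(c_0)=1,\qquad h(c)=\rho(c;c_{|c|-1})\,h(c_{|c|-1}).$$
For |b| = k, equation (7) gives
$$\rho(a;b)\,\rho(b;c_{k-1})=\rho(a;c_k)\,\rho(c_k;c_{k-1}).$$
Hence ρ(a;b) = h(a)h(b).

The function $\tilde\rho=\rho\cdot h(a)\prod h(b_j)$ also satisfies an identity of the form (7), and it equals 1 when m = 1. Applying that identity with such a disk at the top, and then at the j-th puncture, gives
$$\tilde\rho(a;b_1,\dots,b_m)=\tilde\rho'(a';b_1,\dots,b_m)=\tilde\rho(a';b_1,\dots,b_j',\dots,b_m)$$
for any a′ and $b_j'$ of degrees |a| + 1 and $|b_j|+1$. It follows that $\tilde\rho$ depends only on m. Call its value $\rho_m$.

Equation (7) now gives $\rho_m\rho_k=\rho_{m+k-1}$ for m ≥ 1 and k ≥ 0, so $\rho_m=\rho_2^{m-1}$. After multiplying h by $\rho_2$, we have
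$$\rho=h(a)\prod_jh(b_j).$$

Finally, raising the potentials at both ends of one arc by 2 does not change the disk. The case m = 1 shows that raising the upper or lower potential of a chord by 2 multiplies h by a constant $\eta_+$ or $\eta_-$. The case m = 0 shows that $\eta_+=\eta_-$. Call this constant η.

Return each chord to its fixed integer grading. Each change of a potential by 2 contributes a factor η and changes $|a|-1-\sum|b_j|$ by ±2. This gives the stated formula. ∎
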